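\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.05in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{rmk}{Remark}[section]
\numberwithin{equation}{section}

\DeclareMathOperator*{\esssup}{esssup}
\DeclareMathOperator*{\essinf}{essinf}
\DeclareMathOperator*{\elimsup}{ess\,lim\,sup}
\DeclareMathOperator*{\eliminf}{ess\,lim\,inf}
\DeclareMathOperator{\tr}{tr}
\newcommand{\eps}{\varepsilon}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\sC}{\mathscr{C}}
\newcommand{\sU}{\mathscr{U}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
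\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\fd}{\mathfrak{d}}

\begin{document}

\title{A Short Proof of Existence and Uniqueness for Stochastic
Hamilton-Jacobi-Bellman-Isaacs Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Qiu and Zhang [Ann.\ Appl.\ Probab., 33 (2023)] proved that the lower and upper
values of a zero-sum stochastic differential game with random coefficients and
recursive payoff are viscosity solutions of stochastic
Hamilton-Jacobi-Bellman-Isaacs (HJBI) equations, and that these solutions are
unique when the diffusion coefficient depends on time only. We give a short proof
of both theorems that uses no Markovian approximation and no theory of
deterministic partial differential equations. Continuity of the values is deduced
from the dynamic programming principle, and both viscosity inequalities follow
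from one linearization identity. For uniqueness, we compare sub- and
supersolutions with one finite system of backward stochastic differential
equations. This gives a full comparison principle and allows the uncontrolled
diffusion coefficient to be random.
\end{abstract}

{\bf Mathematics Subject Classification (2020):} 49L20, 49L25, 49N70, 91A15, 60H15

{\bf Keywords:} stochastic HJBI equation, stochastic differential game, viscosity
solution, reflected backward stochastic differential equation, monotone scheme

\section{Introduction}

Fix a horizon $T\in(0,\infty)$ and an $m$-dimensional Wiener process $W$ on a
complete probability space $(\Omega,\sF,\bP)$, with augmented natural filtration
$\{\sF_t\}$. Stopping times take values in $[0,T]$, and $E_\tau$ denotes
conditional expectation given $\sF_\tau$. The controls of players I and II form
the sets $\Theta$ and $\Gamma$ of predictable processes with values in nonempty
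compact sets $\Theta_0,\Gamma_0\subset\bR^n$. Controls that agree
$dt\otimes d\bP$-a.e.\ are identified. Given a stopping time $\tau$, an
$\sF_\tau$-measurable $\xi$ in $\bR^d$ and controls $(\theta,\gamma)$, we solve on
$[\tau,T]$ the state equation and the backward stochastic differential equation
(BSDE)
\begin{align}
dX_s&=b(s,X_s,\theta_s,\gamma_s)\,ds+\sigma(s,X_s,\theta_s,\gamma_s)\,dW_s,
 &X_\tau&=\xi,\label{SDE}\\
-dY_s&=f(s,X_s,Y_s,Z_s,\theta_s,\gamma_s)\,ds-Z_s\,dW_s,
 &Y_T&=\Phi(X_T).\label{BSDE}
\end{align}
Player II pays $J(\tau,\xi;\theta,\gamma):=Y_\tau$ to player I. The coefficients
$b,\sigma,f,\Phi$ may depend on $\omega$ in a merely measurable way.

A \emph{strategy} of player II is a map $\mu:\Theta\to\Gamma$ such that, whenever
$\theta=\theta'$ up to a stopping time, $\mu(\theta)=\mu(\theta')$ up to the same
time. Let $\cM$ be the set of these maps and $\cA$ the corresponding set for
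player I. The lower and upper values are the random fields
\[
V(t,x)=\essinf_{\mu\in\cM}\esssup_{\theta\in\Theta}J(t,x;\theta,\mu(\theta)),
\qquad
U(t,x)=\esssup_{\alpha\in\cA}\essinf_{\gamma\in\Gamma}J(t,x;\alpha(\gamma),\gamma).
\]
They are associated, respectively, with the lower ($-$) and upper ($+$) stochastic
HJBI equations for a pair $(u,\psi)$,
\begin{equation}\label{HJBI}
-du(t,x)=\bH_\mp(t,x,D^2u,D\psi,Du,u,\psi)\,dt-\psi(t,x)\,dW_t,\qquad u(T,x)=\Phi(x).
\end{equation}
Here $\bH_-=\sup_{\theta\in\Theta_0}\inf_{\gamma\in\Gamma_0}\bL^{\theta,\gamma}$,
$\bH_+=\inf_{\gamma\in\Gamma_0}\sup_{\theta\in\Theta_0}\bL^{\theta,\gamma}$ and,
with $b,\sigma$ evaluated at $(t,x,\theta,\gamma)$,
\[
\bL^{\theta,\gamma}(t,x,Q,B,p,y,z)=\tr\big(\tfrac12\sigma\sigma'Q+\sigma B\big)
+b'p+f(t,x,y,z+\sigma'p,\theta,\gamma).
\]

Qiu and Zhang \cite[Theorems 5.1 and 6.2]{QZ} proved that, for bounded Lipschitz
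coefficients, $V$ and $U$ are viscosity solutions of \eqref{HJBI}, and that they
are the only bounded ones if $\sigma$ is a deterministic function of time. Their
proof of time continuity approximates the coefficients by functions of finitely
many values of $W$ and appeals to the Markovian theory. The viscosity
inequalities pass through four auxiliary BSDEs. Uniqueness combines a partial
comparison theorem, the Markovian approximation, a second Wiener process and
parabolic H\"older regularity.

We reprove both results (Theorems \ref{thm-exist} and \ref{thm-unique}) without
these ingredients. The proof rests on three observations.
\begin{enumerate}
\item The dynamic programming principle (DPP) at stopping times needs no
regularity in time. It shows that $V(\cdot,x)$ is a uniform limit of explicit
combinations of Brownian martingales, and hence continuous.
\item If a viscosity inequality fails, it fails on a stochastic interval that does
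not depend on the controls. One linearization identity on that interval
contradicts the DPP.
\item Uniqueness does not need smooth approximate solutions. An upwind
discretization in $x$ turns \eqref{HJBI} into a finite Lipschitz system of BSDEs.
Its components are It\^o processes, so they can enter test functions as they are.
One maximum principle argument then puts every subsolution below the discrete
solution and every supersolution above it, up to a small error.
\end{enumerate}
Beyond textbook stochastic calculus, we use only the three classical results
stated in Appendix~A. We do not treat the stability and partial comparison
theorems of \cite{QZ}, which are not needed here, or the superparabolic variants
of uniqueness that are stated there with proofs omitted.

The Markovian theory of these games is due to Fleming and Souganidis \cite{FS}
and, for recursive payoffs, to Buckdahn and Li \cite{BL}. Stochastic HJB equations
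were introduced by Peng \cite{Peng92}, and their viscosity solutions were studied
in \cite{Qiu18,QW}. Recently, Buckdahn, Li and Li \cite{BLL} extended the
existence theorem of \cite{QZ} to reflected states, with uniqueness in a
one-dimensional linear setting. Qiu \cite{Qiu26} proved uniqueness for general
controlled diffusion coefficients in the case of one player and a nonrecursive
cost, using test fields that touch pathwise.

Several of our devices are borrowed. The DPP is proved with the backward
semigroups of Peng \cite{Peng97} and the pasting argument of \cite{BL,QZ}.
Continuity of Brownian martingales also underlies the continuity result for
control problems in \cite{Qiu18}. The linearization is that of \cite{EPQ}, and
the strategy in Section~5 is the usual one from deterministic games \cite{ES}. In
Section~6, doubling variables against a monotone scheme comes from Crandall and
Lions \cite{CL}. Contact points are found by optimal stopping, as in
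\cite{EKTZ,RTZ,Qiu18,QZ}, and the shift of $x$ by the noise is familiar from mean
field games \cite{CDLL}. To our knowledge, the use of a finite system of BSDEs as
the comparison object for \eqref{HJBI} is new.

Section~2 contains the assumptions and the linearization identity, and Section~3
the DPP and the continuity of the values. Section~4 recalls the notion of
viscosity solution. Existence is proved in Section~5 and uniqueness in Section~6.

\section{Preliminaries}

Vectors and matrices carry the Euclidean norm. For a Banach space $\mathbb B$, let
$\cS^p(\mathbb B)$ be the space of continuous adapted processes $\mathcal X$ with
$\sup_t\|\mathcal X_t\|\in L^p$. Let $\cL^p(\mathbb B)$ and $\cL^{p,2}(\mathbb B)$
be the spaces of predictable processes with $E\int_0^T\|\mathcal X_t\|^pdt<\infty$
and with $(\int_0^T\|\mathcal X_t\|^2dt)^{1/2}\in L^p$, respectively. The
subscript ``loc'' means that the condition holds on $[0,T_0]$ for each $T_0<T$.
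We write $C_b^k$ for $C^k_b(\bR^d)$, and $\sU$ for the set of bounded adapted
random fields that are a.s.\ continuous on $[0,T]\times\bR^d$. The following
assumption is in force throughout.

\medskip\noindent
\textbf{(A1)} The terminal function $\Phi(x)$ is $\sF_T$-measurable, and is bounded
and Lipschitz in $x$ uniformly in $\omega$. The coefficients $b,\sigma,f$ are
predictable and bounded by a constant $L$, and are $L$-Lipschitz in each of
$x,y,z,\theta,\gamma$.

\medskip
Constants $C$ depend only on $d$, $T$ and the bounds in \textbf{(A1)}. Exchange
the players and replace $(f,\Phi)$ by $(-f(t,x,-y,-z,\theta,\gamma),-\Phi)$. The
new game has lower value $-U$ and lower Hamiltonian
$-\bH_+(t,x,-Q,-B,-p,-y,-z)$. It is therefore enough to treat $V$ and $\bH_-$.

For stopping times $\tau\le\rho$ and $\eta\in L^2(\sF_\rho)$, let
$G^{\theta,\gamma}_{\tau,\rho}[\eta]$ be the value at $\tau$ of the solution of
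\eqref{BSDE} on $[\tau,\rho]$ with terminal value $\eta$. The initial state $\xi$
is suppressed. Both $G^{\theta,\gamma}_{\tau,\rho}$ and $X_\rho$ depend on the
controls only through their values on $(\tau,\rho]$. Uniqueness for
\eqref{SDE}--\eqref{BSDE} gives the flow property
\begin{equation}\label{flow}
J(\tau,\xi;\theta,\gamma)=G^{\theta,\gamma}_{\tau,\rho}\big[J(\rho,X_\rho;\theta,\gamma)\big].
\end{equation}
It also shows that $J$ is \emph{local}: on an event $A\in\sF_\tau$, the payoff
$J(\tau,\xi;\theta,\gamma)$ is determined by the restrictions to $A$ of $\tau$, of
$\xi$, and of the controls after $\tau$.

A \emph{weight} is a process $\Lambda>0$ on $[\tau,T]$ with $\Lambda_\tau=1$ and
$d\Lambda_s=\Lambda_s(a_s\,ds+c_s\,dW_s)$, where $a,c$ are predictable and
$|a|,|c|\le L$. Let $\bar X$ solve \eqref{SDE} with the same controls as $X$ and
with initial state $\bar\xi$. The Burkholder-Davis-Gundy and Gronwall inequalities
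give
\begin{equation}\label{moments}
\begin{gathered}
E_\tau\sup_s|X_s-\bar X_s|^2\le C|\xi-\bar\xi|^2,\qquad E_\tau\sup_s\Lambda_s^4\le C,\\
E_\tau\sup_{s\le\tau+\delta}\big(|X_s-\xi|^4+|\Lambda_s-1|^4\big)\le C\delta^2,
\end{gathered}
\end{equation}
where $s$ ranges in $[\tau,T]$. Since the coefficients are bounded, no
integrability of $\xi$ is needed.

\begin{lem}\label{lem-lin}
Suppose that $\tilde Y\in\cS^2$ and $\tilde Z,F\in\cL^2$ satisfy, on $[\tau,\rho]$,
\[
d\tilde Y_s=\big(F_s-f(s,X_s,\tilde Y_s,\tilde Z_s,\theta_s,\gamma_s)\big)\,ds+\tilde Z_s\,dW_s.
\]
Then for each $\eta\in L^2(\sF_\rho)$ there is a weight $\Lambda$ such that
\[
G^{\theta,\gamma}_{\tau,\rho}[\eta]-\tilde Y_\tau
=E_\tau\Big[\Lambda_\rho(\eta-\tilde Y_\rho)+\int_\tau^\rho\Lambda_sF_s\,ds\Big].
\]
\end{lem}

\begin{proof}
Let $(Y,Z)$ be the solution defining $G^{\theta,\gamma}_{\tau,\rho}[\eta]$. The
difference of the values of $f$ at $(Y,Z)$ and at $(\tilde Y,\tilde Z)$ can be
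written as $a(Y-\tilde Y)+c'(Z-\tilde Z)$ with predictable $|a|,|c|\le L$. Apply
It\^o's formula to $\Lambda(Y-\tilde Y)$ with the corresponding weight.
\end{proof}

\begin{lem}\label{lem-est}
Uniformly in the controls and the stopping times:

(i) $|G^{\theta,\gamma}_{\tau,\rho}[\eta]-E_\tau\eta|\le LE_\tau[\rho-\tau]$;

(ii) if $\eta\le\bar\eta+\eps$ for a constant $\eps\geq0$, then
$G^{\theta,\gamma}_{\tau,\rho}[\eta]\le G^{\theta,\gamma}_{\tau,\rho}[\bar\eta]+C\eps$;

(iii) $|J(\tau,\xi;\theta,\gamma)|\le C$ and
$|J(\tau,\xi;\theta,\gamma)-J(\tau,\bar\xi;\theta,\gamma)|\le C|\xi-\bar\xi|$.
\end{lem}

\begin{proof}
The bound $|f|\le L$ gives (i), and hence $|J|\le C$. Assertion (ii) is Lemma
\ref{lem-lin} with $F=0$. For the Lipschitz bound, use Lemma \ref{lem-lin} with
$\tilde Y$ the solution of \eqref{BSDE} along $\bar X$. Then
$|F_s|\le L|X_s-\bar X_s|$, and \eqref{moments} applies.
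\end{proof}

\section{Dynamic programming principle and continuity of the value function}

We first define the value at random initial data by
\[
I(\tau,\xi;\mu)=\esssup_{\theta\in\Theta}J(\tau,\xi;\theta,\mu(\theta)),\qquad
\cV(\tau,\xi)=\essinf_{\mu\in\cM}I(\tau,\xi;\mu).
\]
Like $J$, both are bounded, Lipschitz in $\xi$, and local in $(\tau,\xi)$. We use
two elementary facts. An essential supremum or infimum is attained along a
countable subfamily. Also, two local Lipschitz maps of $\xi$ that agree at the
constants in $\mathbb Q^d$ agree at every $\xi$, as one sees by approximating
$\xi$ uniformly with $\mathbb Q^d$-valued variables. The control equal to $\theta$
on $[0,\rho]$ and to $\theta'$ on $(\rho,T]$ is denoted by
$\theta\oplus_\rho\theta'$.

\begin{thm}\label{thm-DPP}
For all stopping times $\tau\le\rho$ and every $\sF_\tau$-measurable $\xi$,
\[
\cV(\tau,\xi)=\essinf_{\mu\in\cM}\esssup_{\theta\in\Theta}
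G^{\theta,\mu(\theta)}_{\tau,\rho}\big[\cV(\rho,X^{\theta,\mu(\theta)}_\rho)\big],
\]
where $X^{\theta,\gamma}$ is the solution of \eqref{SDE}.
\end{thm}

\begin{proof}
Fix $\mu\in\cM$ and $\eps>0$, and write $\zeta^\theta=X_\rho^{\theta,\mu(\theta)}$.

\textbf{Step 1.} We prove ``$\le$''. Choose strategies $\mu_1,\mu_2,\dots$ such
that $\cV(\rho,x)=\inf_jI(\rho,x;\mu_j)$ for all $x\in\mathbb Q^d$. The same
identity then holds for every $\sF_\rho$-measurable state. Let $\nu(\theta)$ be
the first $j$ with $I(\rho,\zeta^\theta;\mu_j)<\cV(\rho,\zeta^\theta)+\eps$, and put
\[
\tilde\mu(\theta)=\mu(\theta)\oplus_\rho\mu_{\nu(\theta)}(\theta).
\]
If $\theta=\theta'$ up to a stopping time $\varsigma$, then
$\zeta^\theta=\zeta^{\theta'}$ on $\{\rho<\varsigma\}$, and so
$\nu(\theta)=\nu(\theta')$ there. Hence $\tilde\mu\in\cM$. By locality,
$J(\rho,\zeta^\theta;\theta,\tilde\mu(\theta))\le\cV(\rho,\zeta^\theta)+\eps$.
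Now \eqref{flow} and Lemma \ref{lem-est}(ii) give
\[
\cV(\tau,\xi)\le I(\tau,\xi;\tilde\mu)\le\esssup_{\theta\in\Theta}
G^{\theta,\mu(\theta)}_{\tau,\rho}[\cV(\rho,\zeta^\theta)]+C\eps.
\]

\textbf{Step 2.} We prove ``$\ge$''. Fix $\theta$. The map
$\theta'\mapsto\mu(\theta\oplus_\rho\theta')$ is a strategy. Hence there are
controls $\theta_j$, equal to $\theta$ up to $\rho$, with
$\sup_jJ(\rho,\zeta^\theta;\theta_j,\mu(\theta_j))\ge\cV(\rho,\zeta^\theta)$. Let
$\nu$ be the first $j$ whose payoff exceeds $\cV(\rho,\zeta^\theta)-\eps$, and put
$\tilde\theta=\theta\oplus_\rho\theta_\nu$. Then $\tilde\theta=\theta_j$ up to the
stopping time that equals $T$ on $\{\nu=j\}$ and $\rho$ elsewhere. Consequently
$\mu(\tilde\theta)=\mu(\theta)$ up to $\rho$, and $\mu(\tilde\theta)=\mu(\theta_j)$
on $\{\nu=j\}$. Locality, \eqref{flow} and Lemma \ref{lem-est}(ii) yield
\[
I(\tau,\xi;\mu)\ge J(\tau,\xi;\tilde\theta,\mu(\tilde\theta))\ge
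G^{\theta,\mu(\theta)}_{\tau,\rho}[\cV(\rho,\zeta^\theta)]-C\eps.
\]
As $\theta$, $\mu$ and $\eps$ are arbitrary, the theorem follows.
\end{proof}

\begin{thm}\label{thm-cont}
The field $V$ has a version in $\sU$ that is uniformly Lipschitz in $x$ and
satisfies $V(\tau,\xi)=\cV(\tau,\xi)$ a.s.\ for all $(\tau,\xi)$.
\end{thm}

\begin{proof}
Fix $x$. Theorem \ref{thm-DPP}, Lemma \ref{lem-est}(i), the Lipschitz property of
$\cV$ and \eqref{moments} imply
\begin{equation}\label{almost-mart}
|\cV(\tau,x)-E_\tau\cV(\rho,x)|\le C\sqrt\delta
\qquad\text{whenever }\tau\le\rho\le\tau+\delta.
\end{equation}
For $N\ge1$ and $0\le j\le N$, let $r_j=T\wedge\frac{(j+1)T}{N}$ and
$\pi_j(t)=(1-|Nt/T-j|)^+$. On $[0,T]$ the functions $\pi_j$ sum to one, and
$\pi_j(t)>0$ implies $t\le r_j\le t+2T/N$. Since Brownian martingales are
continuous, so is the adapted process
\[
V^N(t,x)=\sum_{j=0}^N\pi_j(t)\,E_t\big[\cV(r_j,x)\big].
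\]
Given $\tau$, apply \eqref{almost-mart} with $\rho=r_j$ on $\{\pi_j(\tau)>0\}$ and
$\rho=\tau$ elsewhere. By locality and optional stopping,
\[
|V^N(\tau,x)-\cV(\tau,x)|\le CN^{-1/2}\quad\text{a.s.}
\]
Taking rational times $\tau$, we see that $V^N(\cdot,x)$ is a.s.\ uniformly Cauchy.
Its limit $V(\cdot,x)$ is continuous, and $V(\tau,x)=\cV(\tau,x)$ for every $\tau$.
Outside one null set, these limits are bounded and Lipschitz in
$x\in\mathbb Q^d$, uniformly in $t$. They therefore extend to a field in $\sU$.
Finally, $V(\tau,\xi)$ and $\cV(\tau,\xi)$ are local Lipschitz maps of $\xi$ that
agree on $\mathbb Q^d$, so they coincide.
\end{proof}

From now on $V$ denotes this version, so Theorem \ref{thm-DPP} holds with $V$ in
place of $\cV$.

\section{Definition of viscosity solutions}

We recall the definitions of \cite[Section 4]{QZ}.

\begin{defn}
The space $\sC^3_\sF$ consists of the fields $\phi\in\cS^4(C_b^1)$ such that
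\[
d\phi(t,x)=\fd_t\phi(t,x)\,dt+\fd_\omega\phi(t,x)\,dW_t\quad\text{on }[0,T)\times\bR^d,
\]
where $\fd_t\phi\in\cL^4_{\rm loc}(C_b^1)$,
$\fd_\omega\phi\in\cL^{4,2}_{\rm loc}(C_b^2)$, and
$D\phi,\,D^2\phi,\,D\fd_t\phi,\,D\fd_\omega\phi\in\cS^4_{\rm loc}(C_b^1)$.
\end{defn}

For such a field, set
\[
F^{\theta,\gamma}_\phi=\fd_t\phi+
\bL^{\theta,\gamma}(t,x,D^2\phi,D\fd_\omega\phi,D\phi,\phi,\fd_\omega\phi),\qquad
F_\phi=\sup_{\theta\in\Theta_0}\inf_{\gamma\in\Gamma_0}F^{\theta,\gamma}_\phi.
\]
By \textbf{(A1)}, $F^{\theta,\gamma}_\phi$ is continuous in $(\theta,\gamma)$.
Moreover, for each $T_0<T$ there is $\ell\in L^4(\Omega)$ such that
\begin{equation}\label{F-Lip}
|F^{\theta,\gamma}_\phi(s,x)-F^{\theta,\gamma}_\phi(s,\bar x)|\le\ell\,|x-\bar x|
\qquad\text{for }s\le T_0\text{ and all }x,\bar x,\theta,\gamma.
\end{equation}

For $K\ge0$, let $\overline\cE^K_{\tau,\rho}[\eta]$ be the value at $\tau$ of the
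BSDE with generator $K(|y|+|z|)$ and terminal value $\eta$ at $\rho$. Put
$\underline\cE^K_{\tau,\rho}[\eta]=-\overline\cE^K_{\tau,\rho}[-\eta]$. For a
weight $\Lambda$, the quantity $E_\tau[\Lambda_\rho\eta]$ comes in the same way
from the generator $ay+c'z$. The comparison theorem for BSDEs thus gives
\begin{equation}\label{dominate}
\underline\cE^K_{\tau,\rho}[\eta]\le E_\tau[\Lambda_\rho\eta]\le
\overline\cE^K_{\tau,\rho}[\eta]\qquad\text{if }K\ge L.
\end{equation}

Let $u\in\sU$, let $\Omega_\tau\in\sF_\tau$ have positive probability, and let
$\xi$ be $\sF_\tau$-measurable. We write
$\phi\in\underline\cG u(\tau,\xi;\Omega_\tau,K)$ if $\phi\in\sC^3_\sF$ and there
is a stopping time $\hat\tau\ge\tau$ such that, a.s.\ on $\Omega_\tau$, we have
$\hat\tau>\tau$, $\phi(\tau,\xi)=u(\tau,\xi)$, and
\begin{equation}\label{touch}
\underline\cE^K_{\tau,\rho}\Big[\inf_{x\in\bR^d}(\phi-u)(\rho,x)\Big]\ge0
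\qquad\text{for each stopping time }\rho\in[\tau,\hat\tau].
\end{equation}
The set $\overline\cG u(\tau,\xi;\Omega_\tau,K)$ is defined by requiring
$\overline\cE^K_{\tau,\rho}[\sup_x(\phi-u)(\rho,x)]\le0$ instead.

\begin{defn}\label{def-visc}
A field $u\in\sU$ is a viscosity \emph{$K_0$-subsolution} of the lower equation
\eqref{HJBI} if $u(T,\cdot)\le\Phi$ and, for all $K\ge K_0$, all
$(\tau,\xi,\Omega_\tau)$ and all $\phi\in\underline\cG u(\tau,\xi;\Omega_\tau,K)$,
\begin{equation}\label{sub}
\elimsup_{s\downarrow\tau,\;x\to\xi}F_\phi(s,x)\ge0\quad\text{a.s.\ on }\Omega_\tau.
\end{equation}
It is a \emph{$K_0$-supersolution} if $u(T,\cdot)\ge\Phi$ and, for all $K\ge K_0$
and $\phi\in\overline\cG u(\tau,\xi;\Omega_\tau,K)$,
\begin{equation}\label{super}
\eliminf_{s\downarrow\tau,\;x\to\xi}F_\phi(s,x)\le0\quad\text{a.s.\ on }\Omega_\tau.
\end{equation}
It is a \emph{$K_0$-solution} if it is both. Omitting $K_0$ means ``for some
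$K_0\ge0$''. For the upper equation, the supremum and infimum in $F_\phi$ are
interchanged.
\end{defn}

The essential limits are taken pathwise, with respect to Lebesgue measure. By
\eqref{F-Lip}, they do not change if we fix $x=\xi$.

\begin{rmk}
In \cite{QZ} the class of bounded solutions is written $\cS^\infty(C_b)$, and the
continuity proved for $V$ is joint continuity in $(t,x)$, as in our class $\sU$.
Continuity in $t$ for the supremum norm over all of $\bR^d$ can fail under
\textbf{(A1)}. Indeed, take $d=m=1$, $T=2$, $b=\sigma=\Phi=0$ and
\[
f(t,x)=1_{\{t>1\}}\sum_{j\ge1}(1-2|x-j|)^+\operatorname{sign}(W_{s_{j+1}}-W_{s_j}),
\qquad s_j=1-1/j.
\]
Then $|V(1,j)|=1$, whereas $V(t,j)=0$ for $t\le s_j$. So the existence theorem has
to be read in $\sU$. Since $\cS^\infty(C_b)\subset\sU$, our uniqueness theorem
covers both readings.
\end{rmk}

\section{Existence of viscosity solutions}

\begin{thm}\label{thm-exist}
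Under \textbf{(A1)}, the fields $V$ and $U$ are viscosity $L$-solutions of the
lower and the upper equation \eqref{HJBI}, respectively.
\end{thm}

\begin{proof}
By Theorem \ref{thm-cont}, $V\in\sU$ and $V(T,\cdot)=\Phi$. Let $K\ge L$, and fix
dense sequences $(\theta^j)$ in $\Theta_0$ and $(\gamma^j)$ in $\Gamma_0$.

\textbf{Step 1.} Suppose that \eqref{sub} fails for some
$\phi\in\underline\cG V(\tau,\xi;\Omega_\tau,K)$, with $\hat\tau$ as in
\eqref{touch}. For $\eps>0$ and $T_0<T$, consider the stopping time
\[
\rho_0=\hat\tau\wedge(T_0\vee\tau)\wedge
\inf\Big\{s\ge\tau:\int_\tau^s1_{\{F_\phi(r,\xi)\ge-\eps\}}\,dr>0\Big\}.
\]
For suitable $\eps$ and $T_0$, the event
$A=\Omega_\tau\cap\{\rho_0>\tau\}\in\sF_\tau$ has positive probability. By
construction, $F_\phi(s,\xi)<-\eps$ for a.e.\ $s\in(\tau,\rho_0)$.

Put $\rho=\rho_0\wedge(\tau+\delta)$. For any controls, the It\^o-Wentzell formula
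shows that $\tilde Y_s=\phi(s,X_s)$ satisfies the hypothesis of Lemma
\ref{lem-lin}, with $\tilde Z=\fd_\omega\phi+\sigma'D\phi$ and
$F_s=F_\phi^{\theta_s,\gamma_s}(s,X_s)$. Hence, on $A$,
\begin{equation}\label{key}
G^{\theta,\gamma}_{\tau,\rho}[V(\rho,X_\rho)]-V(\tau,\xi)
=E_\tau\big[\Lambda_\rho(V-\phi)(\rho,X_\rho)\big]
+E_\tau\int_\tau^\rho\Lambda_sF_\phi^{\theta_s,\gamma_s}(s,X_s)\,ds.
\end{equation}
The first term on the right is nonpositive, by \eqref{dominate} and \eqref{touch}.

For $s>\tau$, let $\mu(\theta)_s$ be the first $\gamma^j$ with
$F_\phi^{\theta_s,\gamma^j}(s,\xi)<-\eps$. Put $\mu(\theta)_s=\gamma^1$ if there is
none or if $s\le\tau$. This process is predictable and depends on $\theta$ only
through $\theta_s$, so $\mu\in\cM$. The required $\gamma^j$ exists for a.e.\
$s\in(\tau,\rho_0)$. Thus, for $\gamma=\mu(\theta)$, \eqref{F-Lip} bounds the
integrand in \eqref{key} from above by
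\[
-\eps+\eps|\Lambda_s-1|+\ell\Lambda_s|X_s-\xi|.
\]
By H\"older's inequality and \eqref{moments}, the right side of \eqref{key} is
then at most $-\eps E_\tau[\rho-\tau]+\kappa\delta^{3/2}$. Here
$\kappa=C(\eps+(E_\tau\ell^2)^{1/2})$ is finite and does not depend on $\theta$ or
$\delta$. Theorem \ref{thm-DPP} now gives
\begin{equation}\label{contra}
\eps\,E_\tau\Big[1\wedge\frac{\rho_0-\tau}{\delta}\Big]\le\kappa\sqrt\delta
\qquad\text{on }A.
\end{equation}
As $\delta\downarrow0$, the left side tends to $\eps$ on $A$, a contradiction.

\textbf{Step 2.} Suppose that \eqref{super} fails for some
$\phi\in\overline\cG V(\tau,\xi;\Omega_\tau,K)$. Define $\rho_0$, $A$ and $\rho$ as
before, with $\{F_\phi(r,\xi)\le\eps\}$ in the indicator, so that
$F_\phi(s,\xi)>\eps$ for a.e.\ $s\in(\tau,\rho_0)$. For $s>\tau$, let $\theta_s$ be
the first $\theta^j$ with
$\inf_{\gamma\in\Gamma_0}F_\phi^{\theta^j,\gamma}(s,\xi)>\eps$. Put
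$\theta_s=\theta^1$ if there is none or if $s\le\tau$. The first term on the right
of \eqref{key} is now nonnegative. For this $\theta$ and every $\gamma\in\Gamma$,
the same estimate shows that the second term is at least
$\eps E_\tau[\rho-\tau]-\kappa\delta^{3/2}$. In particular, this holds for
$\gamma=\mu(\theta)$ with any $\mu\in\cM$. Theorem \ref{thm-DPP} again leads to
\eqref{contra}, which is impossible.

The assertion for $U$ follows from the symmetry noted in Section~2.
\end{proof}

\section{Uniqueness of the viscosity solution}

In this section we also assume the following.

\medskip\noindent
\textbf{(A2)} The coefficient $\sigma$ does not depend on $(x,\theta,\gamma)$.

\medskip\noindent
It may be degenerate, and it need not be continuous in time. The corresponding
assumption in \cite{QZ} requires in addition that $\sigma$ be deterministic.

\subsection{A comparison theorem}

\begin{thm}\label{thm-comp}
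Assume \textbf{(A1)} and \textbf{(A2)}. If $u\in\sU$ is a viscosity subsolution and
$v\in\sU$ is a viscosity supersolution of the lower equation \eqref{HJBI}, then
a.s.\ $u\le v$ on $[0,T]\times\bR^d$.
\end{thm}

Enlarging $L$, we may assume that $L\ge1$, that $|u|,|v|\le L$, and that $\Phi$ is
$L$-Lipschitz. Fix $\eps\in(0,1)$ and a continuous adapted $\bR^{d\times m}$-valued
process $\hat\sigma$ with $|\hat\sigma|\le L$. Set
\[
h=\eps^2,\qquad M_t=\int_0^t\hat\sigma_s\,dW_s,\qquad\Delta=\sigma-\hat\sigma.
\]
If $\sigma$ is continuous in time, one can take $\hat\sigma=\sigma$, and all terms
containing $\Delta$ below vanish. In general, $\hat\sigma$ is needed only because
$D\fd_t\phi$ and $D\fd_\omega\phi$ must be continuous for a test field $\phi$.

We discretize the equation on the moving lattice $h\mathbb Z^d+M_t$. For a family
$(y^k)_{k\in h\mathbb Z^d}$ and $\beta\in\bR^d$, the upwind derivative is
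\[
\nabla_\beta y^k=\frac1h\sum_{i=1}^d
\Big(\beta_i^+(y^{k+he_i}-y^k)+\beta_i^-(y^{k-he_i}-y^k)\Big).
\]
Let $\cO=\{k\in h\mathbb Z^d:\eps|k|\le L\}$, and put $Y^k\equiv0$ for
$k\notin\cO$. For $k\in\cO$, solve
\begin{equation}\label{scheme}
\begin{split}
Y^k_t&=\Phi(k+M_T)+\int_t^TH^k_s\,ds-\int_t^TZ^k_s\,dW_s,\\
H^k_s&=\sup_{\theta\in\Theta_0}\inf_{\gamma\in\Gamma_0}
\Big\{\nabla_{b(s,k+M_s,\theta,\gamma)}Y^k_s+f(s,k+M_s,Y^k_s,Z^k_s,\theta,\gamma)\Big\}.
\end{split}
\end{equation}
This is a finite Lipschitz system, so it has a unique solution by Proposition
\ref{prop-BSDE}.

With $\lambda=2+2L+2dL$, define the penalty
\[
w^k(t,x)=e^{\lambda(T-t)}\Big(L\sqrt{\eps^2+|x-k|^2}+\eps|k|\Big).
\]
It satisfies $|Dw^k|\le Le^{\lambda(T-t)}$ and
$0\le D^2w^k\le Le^{\lambda(T-t)}\eps^{-1}\,\mathrm{Id}$, as well as
\begin{equation}\label{penalty}
L|x-k|\le w^k,\qquad|x-k|\,|Dw^k|\le w^k,\qquad
w^k-w^{k\pm he_i}\ge\pm h\,\partial_iw^k-2hw^k.
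\end{equation}
The last inequality is Taylor's formula: the error is at most
$e^{\lambda(T-t)}(Lh^2/(2\eps)+\eps h)$, which is at most
$2hL\eps e^{\lambda(T-t)}\le2hw^k$.

Finally, put
\[
g(s,r,z)=L|r|+L(|z|\wedge2)+C_\eps|\Delta_s|,\qquad C_\eps=2L^2e^{\lambda T}/\eps.
\]
Let $\bar R$ be the first component of the solution of the BSDE with generator $g$
and terminal value $0$. By Proposition \ref{prop-BSDE},
$\|\bar R\|_{\cS^2}\le CC_\eps\|\Delta\|_{\cL^2}$.

\begin{lem}\label{lem-sandwich}
Almost surely, for all $(t,x)\in[0,T]\times\bR^d$ and $k\in h\mathbb Z^d$,
\[
u(t,x+M_t)-w^k(t,x)-\bar R_t\ \le\ Y^k_t\ \le\ v(t,x+M_t)+w^k(t,x)+\bar R_t.
\]
\end{lem}

\begin{proof}
We prove the first inequality. The order of the supremum and infimum over the
controls plays no role in the argument. The second inequality therefore follows by
applying it to $-v$ and $-Y$, with data $(-f(t,x,-y,-z,\theta,\gamma),-\Phi)$.

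\textbf{Step 1.} We find a contact point. Let
\[
S_t=\sup_{x\in\bR^d,\;k\in h\mathbb Z^d}\big\{u(t,x+M_t)-Y^k_t-w^k(t,x)\big\}.
\]
The penalty tends to infinity as $|x|+|k|\to\infty$. So, for each path, the
supremum is attained in a compact set that does not depend on $t$. Thus $S$ is
continuous and adapted, and $S\le L+\max_k|Y^k|$. For $k\notin\cO$ the expression
in braces is negative, because $u\le L<\eps|k|$. For $k\in\cO$ and $t=T$ it is
nonpositive, because $u(T,\cdot)\le\Phi$ and $\Phi$ is $L$-Lipschitz. Hence
$S_T\le0$, and Proposition \ref{prop-RBSDE} provides a solution of the reflected
BSDE
\[
R_t=\int_t^Tg(s,R_s,Z_s)\,ds+N_T-N_t-\int_t^TZ_s\,dW_s,\qquad
R\ge S,\qquad\int_0^T(R-S)\,dN=0.
\]
Since $g\ge0$, we have $R\ge0$. Let $\tau=T\wedge\inf\{t:R_t=S_t\}$, so that
$N_\tau=0$. If $\tau=T$ a.s., then $\bar R=R\ge S$, which is the claim.

Suppose instead that $\bP(\tau<T)>0$. On $\{\tau<T\}$ we have $S_\tau=R_\tau\ge0$,
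so every maximizing node lies in $\cO$. Fix $k\in\cO$ and an event
$A\subset\{\tau<T\}$ in $\sF_\tau$, of positive probability, on which $k$ is a
maximizing node. Let $\bar x$ be the lexicographically smallest maximizer in $x$
for this $k$. It is $\sF_\tau$-measurable. Put $\xi=\bar x+M_\tau$ and
\[
\phi(s,x)=w^k(s,x-M_s)+\Xi_s,\qquad\Xi=Y^k+R+N.
\]
Then $\phi\ge u$ everywhere, with equality at $(\tau,\xi)$ on $A$. Moreover, the
reflection term cancels in $\Xi$, which is therefore an It\^o process:
\[
d\Xi_s=-\big(H^k_s+g(s,R_s,Z_s)\big)\,ds+(Z^k_s+Z_s)\,dW_s.
\]

\textbf{Step 2.} We truncate $\phi$ to obtain a test field. Let $\tau_q\le T$ be
the first time $s$ at which
\[
\max_j|Y^j_s|+R_s+N_s+\int_0^s(|Z^k_r|^2+|Z_r|^2)\,dr\ge q,
\]
with $\tau_q=T$ if there is none. Choose $q$ so large that
$A'=A\cap\{\tau<\tau_q\}$ has positive probability. Let $\chi$ be smooth and
nondecreasing, with $\chi(r)=r$ for $r\le q+L+1$ and $\chi$ constant for large $r$.
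Set
\[
\tilde\phi(s,x)=\chi\big(w^k(s,x-M_s)\big)+\Xi_{s\wedge\tau_q}.
\]
The function $\chi\circ w^k$ is smooth and constant outside a compact set, and
$\hat\sigma$ is bounded and continuous. The stopped process $\Xi$, its drift and
its quadratic variation are bounded. Hence $\tilde\phi\in\sC^3_\sF$, by It\^o's
formula.

On $A'$ we have $\Xi\ge-q$ up to time $\tau_q$. Where $\chi$ changes the value of
$w^k$, we thus have $\tilde\phi\ge L+1$, so $\tilde\phi\ge u$ still holds up to
$\tau_q$. At the contact point, $w^k=u-\Xi\le L+q$, so $\tilde\phi=\phi$ near
$(\tau,\xi)$. It follows that $\tilde\phi\in\underline\cG u(\tau,\xi;A',K)$ for
every $K$, with $\hat\tau=\tau\vee\tau_q$. The subsolution property gives
\begin{equation}\label{test}
\elimsup_{s\downarrow\tau}F_\phi(s,\xi)\ge0\quad\text{a.s.\ on }A'.
\end{equation}

\textbf{Step 3.} We contradict \eqref{test}. Write $w$, $Dw$, $D^2w$ for $w^k$ and
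its derivatives at $(s,\xi-M_s)$, and write $g_s=g(s,R_s,Z_s)$. At $(s,\xi)$,
\[
\fd_s\phi=-\lambda w+\tfrac12\tr(\hat\sigma\hat\sigma'D^2w)-H^k_s-g_s,\qquad
\fd_\omega\phi=Z^k_s+Z_s-\hat\sigma'Dw,\qquad D\fd_\omega\phi=-\hat\sigma'D^2w.
\]
By \textbf{(A2)}, the second order terms combine into a square:
\begin{align*}
F_\phi(s,\xi)={}&-\lambda w-g_s+\tfrac12\tr(\Delta\Delta'D^2w)-H^k_s\\
&+\sup_{\theta}\inf_{\gamma}\Big\{b(s,\xi,\theta,\gamma)'Dw
+f(s,\xi,\phi,Z^k_s+Z_s+\Delta'Dw,\theta,\gamma)\Big\}.
\end{align*}
We compare the braces with those in \eqref{scheme} for each fixed
$(\theta,\gamma)$, which we drop from the notation. Let $\beta=b(s,k+M_s)$. From
\textbf{(A1)} and \eqref{penalty},
\begin{align*}
b(s,\xi)'Dw&\le\beta'Dw+Lw,\\
f(s,\xi,\phi,Z^k_s+Z_s+\Delta'Dw)&\le f(s,k+M_s,Y^k_s,Z^k_s)+w+L(w+R_s+N_s)\\
&\qquad+L(|Z_s|\wedge2)+L|\Delta|\,|Dw|.
\end{align*}
The term $|Z_s|\wedge2$ is justified by $|f|\le L$. Since $|\Delta|\le2L$, we also
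have $\frac12\tr(\Delta\Delta'D^2w)+L|\Delta||Dw|\le C_\eps|\Delta|$. Thus $g_s$
absorbs every term containing $R$, $Z$ or $\Delta$, and
\begin{equation}\label{final}
F_\phi(s,\xi)\le(1+2L-\lambda)w+LN_s+\sup_{|\beta|\le L}\big(\beta'Dw-\nabla_\beta Y^k_s\big).
\end{equation}
The right side is continuous in $s$, so we evaluate it at $s=\tau$, where
$N_\tau=0$. The maximality of $k$ and \eqref{penalty} give
\[
Y^{k\pm he_i}_\tau-Y^k_\tau\ge(w^k-w^{k\pm he_i})(\tau,\bar x)\ge\pm h\,\partial_iw-2hw.
\]
Hence $\nabla_\beta Y^k_\tau\ge\beta'Dw-2dLw$ for $|\beta|\le L$. By the choice of
$\lambda$, the right side of \eqref{final} at $s=\tau$ is at most
$-w^k(\tau,\bar x)<0$. This contradicts \eqref{test}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-comp}]
Fix $(t,x)$. Apply Lemma \ref{lem-sandwich} at the point $x-M_t$, with $k$ a
nearest lattice node. Then $w^k(t,x-M_t)\le C\eps(1+|x|+|M_t|)$ and
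$(u-v)(t,x)\le2w^k(t,x-M_t)+2\bar R_t$. Since $E|M_t|\le L\sqrt T$, we get
\[
E\big[(u-v)^+(t,x)\big]\le C\eps(1+|x|)+CC_\eps\|\sigma-\hat\sigma\|_{\cL^2},
\]
with $C$ independent of $\eps$ and $\hat\sigma$. Take
$\hat\sigma_t=j\int_{(t-1/j)^+}^t\sigma_s\,ds$. Let $j\to\infty$, which removes
the last term, and then let $\eps\downarrow0$. This gives $u(t,x)\le v(t,x)$ a.s.,
and the theorem follows by continuity.
\end{proof}

\subsection{Uniqueness and the value of the game}

\begin{thm}\label{thm-unique}
Assume \textbf{(A1)} and \textbf{(A2)}. Then $V$ is the only viscosity solution in
$\sU$ of the lower equation \eqref{HJBI}, and $U$ is the only one of the upper
equation. If the Isaacs condition $\bH_-=\bH_+$ holds, then $V=U$.
\end{thm}

\begin{proof}
Theorems \ref{thm-exist} and \ref{thm-comp} give the assertion for $V$, and the
symmetry of Section~2 gives it for $U$. Under the Isaacs condition, the two
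equations are the same.
\end{proof}

\begin{rmk}
Without \textbf{(A2)}, Theorem \ref{thm-exist} still shows that $V=U$ whenever the
Isaacs condition holds and the equation has at most one solution in $\sU$. This is
\cite[Theorem 6.3]{QZ}.
\end{rmk}

\appendix
\section{Classical results used in the proofs}

\begin{prop}[\cite{PP,EPQ}]\label{prop-BSDE}
Let $g:\Omega\times[0,T]\times\bR^l\times\bR^{l\times m}\to\bR^l$ be predictable
and uniformly Lipschitz in $(y,z)$, with $g(\cdot,0,0)\in\cL^2$. Let
$\eta\in L^2(\sF_T;\bR^l)$. Then the equation
\[
Y_t=\eta+\int_t^Tg(s,Y_s,Z_s)\,ds-\int_t^TZ_s\,dW_s
\]
has a unique solution $(Y,Z)\in\cS^2\times\cL^2$. It satisfies
$\|Y\|_{\cS^2}\le C(\|\eta\|_{L^2}+\|g(\cdot,0,0)\|_{\cL^2})$, where $C$ depends
only on $T$ and the Lipschitz constant. If $l=1$, then $Y$ is nondecreasing in the
data $(\eta,g)$.
\end{prop}

A BSDE on a stochastic interval $[\tau,\rho]$ is reduced to this case by
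multiplying its generator by $1_{(\tau,\rho]}$.

\begin{prop}[{\cite[Theorem 5.2]{EKPPQ}}]\label{prop-RBSDE}
Let $g$ and $\eta$ be as above, with $l=1$. Let $S$ be continuous and adapted, with
$E\sup_t(S_t^+)^2<\infty$ and $S_T\le\eta$. Then there are $(R,Z)\in\cS^2\times\cL^2$
and a continuous nondecreasing adapted process $N$, with $N_0=0$ and $N_T\in L^2$,
such that $R\ge S$, $\int_0^T(R_t-S_t)\,dN_t=0$, and
\[
R_t=\eta+\int_t^Tg(s,R_s,Z_s)\,ds+N_T-N_t-\int_t^TZ_s\,dW_s.
\]
\end{prop}

\begin{prop}[It\^o-Wentzell formula \cite{Kunita,Krylov}]
Let $\phi\in\sC^3_\sF$, and let $X$ be adapted with
$dX_s=b_s\,ds+\sigma_s\,dW_s$ on $[\tau,T]$, where $b$ and $\sigma$ are bounded and
predictable. Then on $[\tau,T)$, with all derivatives evaluated at $(s,X_s)$,
\[
d\phi(s,X_s)=\Big(\fd_s\phi+\tr\big(\tfrac12\sigma_s\sigma_s'D^2\phi
+\sigma_sD\fd_\omega\phi\big)+b_s'D\phi\Big)ds
+\big(\fd_\omega\phi+\sigma_s'D\phi\big)\,dW_s.
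\]
\end{prop}

\end{document}
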